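# Heavy quarks in proton-nucleus collisions at next-to-leading order in the hybrid formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete ${\cal O}(\alpha_s^2)$ cross section for forward production of a heavy quark pair, and of a single heavy flavored hadron, in the hybrid formalism. The quark mass, the number of colors and the multiple scattering on the target are treated exactly. The one-loop $g\to Q\bar Q$ amplitude is reduced to one vertex function, which we compute analytically, and to finite integrals of tree amplitudes. Soft divergences cancel, and the remaining ones are absorbed by DGLAP and JIMWLK evolution. The result is a four-dimensional formula with no regulator left.

## 1 Introduction and Summary

Forward $D$ and $B$ mesons probe the small-$x$ gluons of a nucleus at scales comparable to its saturation momentum. They are naturally described by the hybrid formalism [1], in which a collinear parton of the proton crosses the nuclear color field eikonally.

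Altinoluk, Armesto, Beuf, Kovner and Lublinsky [2] obtained the single inclusive heavy flavor cross section in this formalism at leading order (LO), ${\cal O}(\alpha_s)$. Earlier LO results are in [3]. Recent studies add Sudakov resummation but keep the LO hard cross section [4,5]. In [5] the LHCb spectra require normalization factors of 4.8 for charm and 3.1 for beauty, attributed in part to higher orders.

At next-to-leading order (NLO), the hybrid cross section is known for light hadrons [6] and for a Drell-Yan pair with a jet [7]. For two colored partons, the real corrections are known with massless quarks [8,9], and ref. [9] lists the virtual ones as missing. Loops with massive quarks have been computed for inclusive deep inelastic scattering on a dense target [10] and for quarkonium production by one Reggeized gluon [11]. They are also known for $g\to Q\bar Q$ splitting in vacuum [12] and in collinear factorization [13]. To our knowledge, the one-loop $g\to Q\bar Q$ amplitude on a dense target has not been published.

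Here we compute that amplitude and assemble the NLO correction to the extrinsic cross section of [2]. As in that work, the target is a shock wave and the number $n_l$ of massless flavors is fixed. Our main results are:

- The one-loop amplitude, eq. (2.13). It needs neither the one-loop initial-state wave function nor any off-shell mass renormalization.
- The analytic one-loop pair creation vertex, eq. (3.14). Continued to zero invariant mass, it reproduces the known chromomagnetic moment to all orders in $\epsilon$.
- The cancellation or factorization of all divergences at finite $N_c$, and the finite cross sections (4.11), (4.12) and (5.1).

We use light-front perturbation theory [14] with the regulators of [10]. The vanishing of a production amplitude for trivial Wilson lines is a familiar constraint (see e.g. [9]), which we use to eliminate loop graphs. The operator description of soft gluons follows [15].

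Section 2 gives the amplitudes and Section 3 the vertex function. The partonic and hadronic cross sections are obtained in Sections 4 and 5. Spinor conventions are in Appendix A.

## 2 Amplitudes for heavy quark pair production on a background field

### 2.1 Notation and regularization

The incoming parton has momentum $p$, with $\mathbf p=0$. The light-like vector $n$ is defined by $n\cdot k=k^+/p^+$. The heavy quark and antiquark have momenta $k_1,k_2$ and pole mass $m$. A third parton has momentum $l$ and fraction $\xi=n\cdot l$. For a two-body state,

$$
z=n\cdot k_1,\quad \bar z=1-z,\quad \mathbf P=\bar z\,\mathbf k_1-z\,\mathbf k_2,\quad \rho=\mathbf P^2+m^2,\quad s=\frac{\rho}{z\bar z}. \tag{2.1}
$$

We work in $d=2-2\epsilon$ transverse dimensions and remove gluon lines with $|n\cdot l|<\Lambda$. We write $\lambda=\ln(1/\Lambda)$, $\lambda_z=\ln(z/\Lambda)$, $a_s=\alpha_s/4\pi$ and $1/\bar\epsilon=1/\epsilon-\gamma_E+\ln4\pi$. Factors $\mu^{2\epsilon}$ are implicit.

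An observable is a smooth bounded weight $F(k_1,k_2)$ that vanishes at small $k_1^+$ and at large $|\mathbf k_1|$. The cross section for an amplitude $M$ is $\langle M,M\rangle$, where

$$
\langle M,M'\rangle=\overline{\sum}\int\prod_j[dk_j]\;4\pi\delta\Big(1-\sum_j n\cdot k_j\Big)F\,M^*M',\qquad [dk]=\frac{d(n\cdot k)\,d^d\mathbf k}{4\pi\,n\cdot k\,(2\pi)^d}. \tag{2.2}
$$

Spins and colors are summed in the final state and averaged in the initial one.

The eikonal operator $S$ multiplies each quark, antiquark and gluon by its Wilson line $U$, $U^*$ or $U_A$. In momentum space it is a convolution with their Fourier transforms. For power counting we take $U-1$ smooth and rapidly decreasing. The target average is performed last.

### 2.2 Initial-state and final-state wave functions

Every amplitude has the form $\Phi S\Psi$, where $\Psi$ and $\Phi$ are the incoming and outgoing states at $x^+=0$. For a Fock state $i$ of squared invariant mass $s_i$, at tree level,

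$$
\Psi_i=-\frac{{\cal A}(i\leftarrow p)}{s_i},\qquad \Phi_{f\leftarrow i}=\frac{{\cal A}(f\leftarrow i)}{s_f-s_i+i0}. \tag{2.3}
$$

Spectators are carried by the identity. Two-body intermediate states are integrated with $dz'\,d^d\mathbf P'/[4\pi z'\bar z'(2\pi)^d]$, times $1/2$ for two gluons.

Let the parent gluon have polarization $e$ and color $a$, and the gluon $l$ polarization $\eta$ and color $c$. The one-vertex amplitudes for $g\to Q\bar Q$, $Q\to Qg$ and $g\to gg$ are

$$
-g\,t^a\,\bar u\not e\,v,\qquad -g\,t^c\,\bar u\not\eta^*u,\qquad ig f^{acb}\,J\cdot\eta_b^*, \tag{2.4}
$$

with $J=(\eta^*\!\cdot e)(p+l)-2(l\cdot e)\eta^*-2(p\cdot\eta^*)e$. The others follow by charge and Hermitian conjugation.

With two vertices, the regular and instantaneous graphs combine into Feynman propagators in light-cone gauge. For a gluon this is

$$
D^{\mu\nu}(r)=\frac1{r^2}\Big[-g^{\mu\nu}+\frac{r^\mu n^\nu+n^\mu r^\nu}{n\cdot r}\Big].
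$$

Plus momentum flows from the earlier vertex to the later one. The minus momentum of the internal line is fixed by conservation at the earlier vertex in $\Psi$, and at the later vertex in $\Phi$. Thus

$$
{\cal A}(Q\bar Qg\leftarrow g)=g^2\,\bar u(k_1)\Big[t^ct^a\not\eta^*\frac1{\not q_1-m}\not e-t^at^c\not e\,\frac1{\not q_2+m}\not\eta^*+[t^c,t^a]\gamma^\mu D_{\mu\nu}(r)J^\nu\Big]v(k_2). \tag{2.5}
$$

Here $(q_1,q_2,r)$ equals $(p-k_2,\,p-k_1,\,p-l)$ in $\Psi$ and $(k_1+l,\,k_2+l,\,k_1+k_2)$ in $\Phi$. The amplitude ${\cal A}(Q\bar Q\leftarrow gg)$ follows from $l\to-l$, $\eta^*\to\eta$ and the same rule.

All four-fermion amplitudes have the form

$$
{\cal A}=g^2\,{\cal C}\;j^\mu D_{\mu\nu}\,j'^\nu , \tag{2.6}
$$

where $j,j'$ are the two vector currents and ${\cal C}$ is the product of their color generators.

Two final-state kernels get their own names. $X$ is the part of $\Phi_{Q\bar Q\leftarrow Q\bar Q}$ in which a gluon is exchanged between quark and antiquark, with ${\cal C}=T_1\cdot T_2$. The absorption kernel is

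$$
(\Phi_{\rm abs}f)(k_1,k_2)=\int[dl]\,\frac{{\cal A}(Q\leftarrow Qg)}{(k_1-l)^2-m^2}\,f(k_1-l,k_2,l)+(\text{absorption by }\bar Q). \tag{2.7}
$$

### 2.3 Tree-level amplitudes

Appendix A represents spinor bilinears by matrices in helicity space. With $\mathsf P=\hat P+\hat m$ and $\tau=\mathbf P\cdot\mathbf e$, define

$$
G_1=\tfrac12[\mathsf P,\hat e],\quad G_0=(1-2z)\tau+G_1,\quad G_2=\hat m\hat e,\quad G_3=G_1+\frac{\tau\,\hat m\hat P}{m^2}. \tag{2.8}
$$

The bilinears $\bar u\not e\,v$, $\bar u\,m\!\not n\not e\,v$ and $\bar u(\not e+\tau/m)v$ equal $-1/\sqrt{z\bar z}$ times $G_0$, $2z\bar zG_2$ and $G_3$. The last one is the Pauli structure.

At lowest order $\Phi_{Q\bar Q\leftarrow g}=-\Psi_{Q\bar Q}=c_0$, with $c_0=g\,t^a\sqrt{z\bar z}\,G_0/\rho$. Hence

$$
M_0=[c_0,S]|g\rangle=\int_{\mathbf x_1,\mathbf x_2}e^{-i\mathbf k_1\cdot\mathbf x_1-i\mathbf k_2\cdot\mathbf x_2}\,\tilde c_0(\mathbf x_{12})\Big[t^bU_A^{ba}(z\mathbf x_1+\bar z\mathbf x_2)-U(\mathbf x_1)t^aU^\dagger(\mathbf x_2)\Big], \tag{2.9}
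$$

where $\tilde c_0$ is the Fourier transform in $\mathbf P$ of $c_0$ without its color matrix. The LO cross section $\sigma_0=\langle M_0,M_0\rangle$ is that of [2].

The real corrections, from an incoming gluon and from an incoming light quark or antiquark, are

$$
M_R^g=\Big[\Phi_{Q\bar Qg\leftarrow g}S+\Phi_{Q\bar Qg\leftarrow gg}S\Psi_{gg}+\Phi_{Q\bar Qg\leftarrow Q\bar Q}S\Psi_{Q\bar Q}+S\Psi_{Q\bar Qg}\Big]|g\rangle, \tag{2.10}
$$

$$
M_R^q=\Big[\Phi_{Q\bar Qq\leftarrow q}S+\Phi_{Q\bar Qq\leftarrow qg}S\Psi_{qg}+S\Psi_{Q\bar Qq}\Big]|q\rangle. \tag{2.11}
$$

### 2.4 One-loop amplitude

We sort the graphs according to whether the observed pair exists at $x^+=0$.

If it does not, the target is crossed by $g$, $gg$, or a pair $q\bar q$ of any flavor that later annihilates. Let $c=c_0+c_1$ be the sum of these graphs for $S=1$, including wave function renormalization. For general $S$ their sum is

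$$
cS+\sum_{i=gg,\,q\bar q}\Phi_{Q\bar Q\leftarrow i}\,(S\Psi_i-\Psi_iS).
$$

The other graphs give $Z_2S\Psi_{Q\bar Q}+XS\Psi_{Q\bar Q}+\Phi_{\rm abs}S\Psi_{Q\bar Qg}$. In the first term $\Psi_{Q\bar Q}$ is needed at one loop. The factor $Z_2$ normalizes the two outgoing quarks. It depends only on $z$, so it commutes with $S$.

The physical gluon and the physical pair are eigenstates of the Hamiltonian with squared masses $0$ and $s\ge4m^2$. They are therefore orthogonal. For all pair momenta, spins and colors,

$$
c+Z_2\Psi_{Q\bar Q}+X\Psi_{Q\bar Q}+\Phi_{\rm abs}\Psi_{Q\bar Qg}=0. \tag{2.12}
$$

Applying $S$ to (2.12) and subtracting removes the one-loop $\Psi_{Q\bar Q}$. The one-loop amplitude becomes

$$
M_1=\Big\{[c_1,S]+\sum_{i=gg,\,q\bar q}\Phi_{Q\bar Q\leftarrow i}[S,\Psi_i]+[X,S]\Psi_{Q\bar Q}+[\Phi_{\rm abs},S]\Psi_{Q\bar Qg}\Big\}|g\rangle. \tag{2.13}
$$

Everything here except $c_1$ is a tree-level object of Section 2.2. For instance, $[S,\Psi_i]|g\rangle$ is the LO amplitude for $g\to i$.

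The last three terms are finite at $d=2$ for fixed $\Lambda$. Consider a large loop momentum $\mathbf l$:

- Wilson lines at coincident points recombine into the line of the parent gluon. So $[S,\Psi_i]={\cal O}(|\mathbf l|^{-2})$, while $\Phi_{Q\bar Q\leftarrow i}={\cal O}(|\mathbf l|^{-1})$.
- In the exchange, vertex and instantaneous graphs of the last two terms, every denominator is large. The integrand is ${\cal O}(|\mathbf l|^{-3})$.
- In the self-energy graphs of the last term, the leading $1/\mathbf l^2$ cancels in the commutator because $t^bU\,t^cU_A^{bc}=C_FU$.

At finite momenta there are only integrable $1/|\mathbf l|$ singularities and the poles $s=s_i$, which are defined by the $i0$ in (2.3). All poles in $\epsilon$ are thus contained in $c_1$.

## 3 One-loop correction to the pair creation vertex

### 3.1 Generic form

In $c$, the vertex that creates the observed pair lies at $x^+>0$ and all other times are unrestricted. Minus momentum is therefore conserved at the other vertices, and the remaining time integral gives $1/s$. For a two-gluon intermediate state this is the identity

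$$
\frac1{s-s_{gg}}\Big(\frac1s-\frac1{s_{gg}}\Big)=-\frac1{s\,s_{gg}}.
$$

Hence $s\,c$ is a sum of Feynman graphs with on-shell external legs, in which the momentum $sn/2$ enters at the creation vertex. The quark mass can be renormalized in the usual on-shell way.

By Galilean invariance we set $\mathbf k_1=-\mathbf k_2=\mathbf P$, and we write

$$
c_1=a_s\,g\,t^a\frac{\sqrt{z\bar z}}{\rho}\,\delta G,\qquad \delta G=\Big(C_F-\frac{C_A}2\Big)\delta G_{\rm ab}+C_A(\delta G_{\rm leg}+\delta G_{3g})-\frac{\beta_0}{2\bar\epsilon}G_0. \tag{3.1}
$$

The term $\delta G_{\rm ab}$ is the abelian vertex together with its quark leg corrections. The legs carry $C_F$, and their remaining share $C_A/2$ is in $\delta G_{\rm leg}$. The term $\delta G_{3g}$ is the graph with a three-gluon vertex.

The last term renormalizes the $\overline{\rm MS}$ coupling, with $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$. Massless loops on the incoming leg are scaleless. Heavy loops on that leg cancel against the coupling counterterm of the $n_l$-flavor scheme.

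The basic transverse integral is

$$
I(\Delta)=4\pi\int\frac{d^d\mathbf q}{(2\pi)^d}\frac1{\mathbf q^2+\Delta}=\Gamma(\epsilon)\Big(\frac{4\pi\mu^2}\Delta\Big)^\epsilon,\qquad I_m\equiv I(m^2)\simeq\frac1{\bar\epsilon}+\ln\frac{\mu^2}{m^2}. \tag{3.2}
$$

We set $L_z=\ln(z\bar z)$ and $L_\rho=\ln(\rho/m^2)$.

Charge conjugation reverses the order of the matrices and sends $\mathsf P\to-\mathsf P$, $z\leftrightarrow\bar z$. It changes the sign of $\tau$ and leaves $G_0,\dots,G_3$ invariant. We call the conjugate of a term its mirror.

### 3.2 Abelian part

The abelian Ward identity holds at fixed loop momentum, so this part can be computed in Feynman gauge even with the cutoff. Let $\Delta_y=m^2-y(1-y)s-i0$. Feynman parameters $xy$, $x(1-y)$ and $1-x$ give for the vertex

$$
\int_0^1\!dy\int_0^1\!x\,dx\,I(x^2\Delta_y)\Big\{2(1-\epsilon)^2G_0-\frac{2\epsilon}{x^2\Delta_y}\Big[\big((2m^2-s)(1-x)-(1-\epsilon)x^2(2m^2-\Delta_y)\big)G_0-2m^2x\big(1-(1-\epsilon)x\big)G_3\Big]\Big\}. \tag{3.3}
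$$

The gluon carries $|n\cdot l|=x|y-z|$. As $\Lambda\to0$, the cutoff only restricts the $dx/x$ term to $x>\Lambda/|y-z|$.

For a color factor $C$, the Feynman gauge residue of the quark propagator is $1-a_sC\,I_m(3-2\epsilon)/(1-2\epsilon)$. Its soft part is $4a_sC\int\epsilon I(x^2m^2)\,dx/x$. Removing $x<\Lambda/z$ leaves $1-a_sC(I_m+4-4\lambda_z)$.

Adding the vertex and the two legs gives $\delta G_{\rm ab}=f_1G_0+f_2G_3$, with

$$
f_1=4\lambda+2L_z-4+\Big(4m^2-\frac{3s}2\Big)\phi_0+2(s-2m^2)(\lambda\phi_0+\phi_1),\qquad f_2=2m^2\phi_0, \tag{3.4}
$$

$$
\phi_0=\int_0^1\frac{dy}{\Delta_y}=\frac2{s\beta}\Big[\ln\frac{1-\beta}{1+\beta}+i\pi\Big],\qquad \phi_1=\int_0^1dy\,\frac{\ln|y-z|}{\Delta_y}. \tag{3.5}
$$

Here $\beta=\sqrt{1-4m^2/s}$, and we used $\int_0^1dy\ln(\Delta_y/m^2)=(2m^2-s/2)\phi_0-2$.

### 3.3 Heavy quark legs

In the $n$-dependent part of the light-cone gauge self-energy, write $\not l=(\not k_1-m)-(\not k_1-\not l-m)$. The second term gives a scaleless integral. The first leaves

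$$
(\not k_1-m)B\not n+\not n B(\not k_1-m),\qquad B=g^2C\int\frac{[dl]}{\xi}\,\frac1{\not k_1-\not l-m}.
$$

This multiplies $\bar u(k_1)$ by $1+\not nB$. With $x=\xi/z$ one has $(k_1-l)^2-m^2=-[(\mathbf l-x\mathbf P)^2+x^2m^2]/x$. The complete leg factor is then

$$
1-a_sC\Big\{\frac12(I_m+4-4\lambda_z)+\int_{\Lambda/z}^1dx\Big[\frac{2(1-x)}x+\frac{m\not n}z\Big]I(x^2m^2)\Big\}. \tag{3.6}
$$

Setting $C=C_A/2$ and adding the mirror,

$$
\delta G_{\rm leg}=-\Big[I_m\Big(\lambda_z+\lambda_{\bar z}-\frac32\Big)+\lambda_z^2+\lambda_{\bar z}^2-\lambda_z-\lambda_{\bar z}-2\Big]G_0-(I_m+2)G_2. \tag{3.7}
$$

### 3.4 Three-gluon vertex graph

Let $l$ be the gluon attached next to the outgoing quark. For $\xi<z$ the pair is created by the other gluon. The region $\xi>z$ gives the mirror. Closing the $l^-$ contour on $l^2=0$, the correction to $\bar u\not e\,v$ is

$$
\frac{g^2C_A}2\int[dl]\sum_\eta\frac1{(p-l)^2}\,\bar u(k_1)\not\eta\,\frac1{\not k_1-\not l-m}\not K\,v(k_2), \tag{3.8}
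$$

where $K^\mu=r^2D^{\mu\nu}(r)J_\nu$ and $r=p-l$.

Take real polarizations and rescale $\mathbf l=x\mathbf q$. Define $\mathbf R=\mathbf q-\mathbf P$ and $\mathsf R=\hat q-\mathsf P$. The two denominators are $(p-l)^2=-x^2\mathbf q^2/\xi$ and $(k_1-l)^2-m^2=-x\mathsf R^2$. Since $r\cdot J=0$, one finds $K=2x\,{\cal K}+(x\kappa/z)\,n$, with transverse ${\cal K}$:

$$
{\cal K}=\frac{(\boldsymbol\eta\cdot\mathbf e)\,\mathbf q}{1-\xi}-(\mathbf q\cdot\mathbf e)\,\boldsymbol\eta+\frac{(\mathbf q\cdot\boldsymbol\eta)\,\mathbf e}\xi,\qquad \kappa=\frac{(\boldsymbol\eta\cdot\mathbf e)\,\mathbf q^2}{1-\xi}-2(\mathbf q\cdot\mathbf e)(\mathbf q\cdot\boldsymbol\eta).
$$

Split the quark propagator into its on-shell part and the instantaneous part $\not n/[2z(1-x)]$, and apply (A.1). The first vertex is $[(1-x)\mathsf R\hat\eta+\hat\eta\mathsf R]/\sqrt{1-x}$. In the second, use $\mathsf P-x\hat q=(1-x)\mathsf P-x\mathsf R$. The resulting pole at $x=1$ cancels the instantaneous part. The spinor chain in (3.8), summed over $\eta$, becomes $2\sqrt{z\bar z}\,{\cal N}/\mathsf R^2$ with

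$$
{\cal N}=\sum_\eta\Big\{(2\mathbf R\cdot\boldsymbol\eta-x\mathsf R\hat\eta)\Big[\frac{\mathsf P\hat{\cal K}-\kappa}z-\frac{\hat{\cal K}\mathsf P}{\bar z}\Big]-\frac xz\,\mathsf R\hat\eta\mathsf R\hat{\cal K}\Big\}. \tag{3.9}
$$

Performing the sum,

$$
\begin{aligned}
{\cal N}={}&\frac2z\mathsf P\hat W-\frac2{\bar z}\hat W\mathsf P-\frac2z\Big[\frac{(\mathbf R\cdot\mathbf e)\mathbf q^2}{1-\xi}-2(\mathbf q\cdot\mathbf e)(\mathbf q\cdot\mathbf R)\Big]\\
&-\frac xz\mathsf R\Big[d\,(\mathbf q\cdot\mathbf e)\hat q+\frac{\mathbf q^2\hat e}\xi\Big]+\frac x{\bar z}\mathsf R\Big[\frac{\hat e\hat q}{1-\xi}+\frac{\hat q\hat e}\xi-d\,(\mathbf q\cdot\mathbf e)\Big]\mathsf P,
\end{aligned} \tag{3.10}
$$

where $\mathbf W=(\mathbf R\cdot\mathbf e)\mathbf q/(1-\xi)-(\mathbf q\cdot\mathbf e)\mathbf R+(\mathbf q\cdot\mathbf R)\mathbf e/\xi$. Therefore

$$
\delta G_{3g}=z\bar z\int_\Lambda^zd\xi\,x^{-2\epsilon}\,\langle\!\langle{\cal N}\rangle\!\rangle+\text{mirror},\qquad \langle\!\langle f\rangle\!\rangle=4\pi\int\frac{d^d\mathbf q}{(2\pi)^d}\frac f{\mathbf q^2\mathsf R^2}.
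$$

The transverse integrals do not depend on $\xi$:

$$
\langle\!\langle q^i\rangle\!\rangle=b_1P^i,\quad \langle\!\langle q^iq^j\rangle\!\rangle=b_0\delta^{ij}+b_2P^iP^j,\quad \langle\!\langle\mathbf q^2\rangle\!\rangle=I_m,\quad \langle\!\langle\mathbf q^2q^i\rangle\!\rangle=I_mP^i.
$$

With $\Delta=y(\rho-y\mathbf P^2)$, the coefficients are $b_0=\frac12\int_0^1dy\,I(\Delta)$ and $b_k=\epsilon\int_0^1dy\,y^kI(\Delta)/\Delta$ for $k=1,2$. Put $w=\rho b_1$. Taking the trace, and using $\langle\!\langle\mathsf R^2q^i\rangle\!\rangle=0$, gives

$$
I_m=d\,b_0+b_2\mathbf P^2=2(b_0+b_2\mathbf P^2)-w.
$$

At $\epsilon=0$,

$$
b_1=\frac{L_\rho}{\mathbf P^2},\qquad w=\frac{\rho L_\rho}{\mathbf P^2},\qquad b_2=\frac{w-1}{\mathbf P^2}. \tag{3.11}
$$

The matrix products reduce by $\mathsf P\hat e=\tau+G_1$, $\hat e\mathsf P=\tau-G_1$ and $\mathsf PG_2\mathsf P=\rho G_2-2m^2G_3$. Exactly in $d$,

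$$
\begin{aligned}
z\bar z\langle\!\langle{\cal N}\rangle\!\rangle={}&\frac\xi{1-\xi}\big[(I_m+w-2b_1\mathbf P^2)G_0-wG_2\big]+\frac2\xi(I_m-b_1\mathbf P^2)G_0\\
&+(I_m-w)\big[(1+2\bar z)\tau-G_1\big]+\Big(w+\frac{\bar z}zI_m\Big)G_2-2m^2b_1G_3\\
&-\frac{xd}2\big[(I_m-w)(\tau-G_1)-2\rho(b_1-b_2)G_1-2m^2b_2G_3\big].
\end{aligned} \tag{3.12}
$$

The $\xi$ integrals are elementary apart from $-\int_0^zd\xi\,\xi\ln x/(1-\xi)={\rm Li}_2(z)-z$. The combination $z(\tau-G_1)$ and its mirror add up to $-G_0$. We obtain

$$
\begin{aligned}
\delta G_{3g}={}&\Big[I_m\Big(2\lambda_z+2\lambda_{\bar z}-L_z-\frac32\Big)+2\lambda_z^2+2\lambda_{\bar z}^2-2L_\rho(\lambda_z+\lambda_{\bar z})\\
&\quad+(2L_\rho-w)(1+L_z)+2{\rm Li}_2(z)+2{\rm Li}_2(\bar z)+\frac w2-4\Big]G_0\\
&+\rho(b_1-b_2)G_1+\big[I_m+2+w(2+L_z)\big]G_2+m^2(b_2-2b_1)G_3.
\end{aligned} \tag{3.13}
$$

### 3.5 Explicit expression for the vertex

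Adding the pieces and using ${\rm Li}_2(z)+{\rm Li}_2(\bar z)=\pi^2/6-\ln z\ln\bar z$,

$$
\boxed{\begin{aligned}
\delta G={}&\Big(2C_A\lambda I_m-\frac{\beta_0}{2\bar\epsilon}\Big)G_0+\Big(C_F-\frac{C_A}2\Big)(f_1G_0+f_2G_3)\\
&+C_A\Big[h\,G_0+\rho(b_1-b_2)G_1+w(2+L_z)G_2+m^2(b_2-2b_1)G_3\Big]
\end{aligned}} \tag{3.14}
$$

with $f_{1,2}$ from (3.4), $b_{1,2}$ and $w$ from (3.11), and

$$
h=2\lambda(\lambda+L_z+1-2L_\rho)+\ln^2\frac z{\bar z}+\frac{\pi^2}3+(1-w)L_z+2L_\rho-\frac w2-2. \tag{3.15}
$$

### 3.6 Checks

*Ultraviolet poles.* The poles multiplying $G_2$ and $L_z$ cancel between (3.7) and (3.13). The ultraviolet part of the scaleless gluon leg is $-(2C_A\lambda-\beta_0/2)/\bar\epsilon$. The total ultraviolet pole is thus $\beta_0/2\bar\epsilon$, as coupling renormalization requires. The pole left in (3.14) is collinear.

*Chromomagnetic moment.* At $s=0$ no momentum enters the creation vertex, so the vertex must become Lorentz invariant. Set $\Lambda=0$ and $\mathbf P^2=-m^2$ at fixed $\epsilon$. Then $w=0$, $m^2b_1=-I_m/2$ and $m^2b_2=\epsilon I_m/(1-2\epsilon)$.

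In (3.12) the $1/(1-\xi)$ term vanishes, and the $1/\xi$ term cancels the $2/x$ term of (3.6). The remaining $G_0$ terms of the vertex and the legs are $\mp I_m(1+2\epsilon)/[2(1-2\epsilon)]$ and cancel. The $G_2$ terms cancel too. This leaves $\delta G_{\rm leg}+\delta G_{3g}=I_mG_3(1+\epsilon)/(1-2\epsilon)$. With (3.3), the color charge is uncorrected and the Pauli form factor is

$$
F_2(0)=a_sI_m\,\frac{2\epsilon(1+2\epsilon)C_F+(1-2\epsilon^2)C_A}{1-2\epsilon}. \tag{3.16}
$$

This is the $D$-dimensional one-loop chromomagnetic moment given in the appendix of [16]. The agreement tests the finite non-abelian terms and the mass renormalization.

*Small mass.* As $m\to0$, the mass logarithm in (3.14) is $C_F(3-2\lambda_z-2\lambda_{\bar z})\ln(1/m^2)\,G_0$. The $C_A$ terms cancel, leaving the collinear logarithms of the two quark legs.

*Threshold.* As $\beta\to0$, ${\rm Re}\,f_1\to\pi^2/\beta$. This is the Sommerfeld correction.

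## 4 Partonic cross section at next-to-leading order

### 4.1 Collinear divergence

The mass keeps the final-state denominators in (2.10) and (2.11) away from zero. The only singular factor is the $1/|\mathbf l|$ from the splitting of the incoming parton into a gluon and the unobserved parton.

If both of these scatter, the convolution smooths the singularity. If only the unobserved parton scatters, the singular terms cancel, because $M_0=0$ for $S=1$. If it does not scatter, they add up to the splitting wave function times $M_0$.

Let $\sigma_R^i=\langle M_R^i,M_R^i\rangle$, and let $\sigma_0(yp)$ be the LO cross section for a gluon of momentum $yp$. The following integral then converges at $d=2$, with the azimuth integrated first:

$$
{\cal R}_i(\xi)=\int d^2\mathbf l\,\Big[\frac{d\sigma_R^i}{d\xi\,d^2\mathbf l}-\frac{\alpha_s}{2\pi^2}\,\frac{\theta(\mu_F^2-\mathbf l^2)}{\mathbf l^2}\,P_{gi}(1-\xi)\,\sigma_0\big((1-\xi)p\big)\Big]. \tag{4.1}
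$$

The splitting functions are

$$
P_{gg}(y)=2C_A\Big[\frac y{1-y}+\frac{1-y}y+y(1-y)\Big],\qquad P_{gq}(y)=C_F\frac{1+(1-y)^2}y.
$$

In $d$ dimensions the subtracted term integrates to

$$
-2a_s\Big(\frac1{\bar\epsilon}+\ln\frac{\mu^2}{\mu_F^2}\Big)\int dy\,\big[P_{gi}(y)-\epsilon\,\delta_{iq}C_F\,y\big]\sigma_0(yp). \tag{4.2}
$$

The $\overline{\rm MS}$ counterterm has the opposite sign and contains the four-dimensional DGLAP kernel. For $\Lambda\to0$ the gluon kernel is $P_{gg}(y)\theta(1-\Lambda-y)+(\beta_0/2-2C_A\lambda)\delta(1-y)$.

The first part of this kernel cancels (4.2). The second cancels the pole of (3.14), which multiplies the $d$-dimensional $M_0$. The net effect in the gluon channel is the replacement

$$
2C_A\lambda I_m-\frac{\beta_0}{2\bar\epsilon}\ \longrightarrow\ 2C_A\lambda\ln\frac{\mu_F^2}{m^2}+\frac{\beta_0}2\ln\frac{\mu^2}{\mu_F^2} \tag{4.3}
$$

in (3.14). We call the resulting vertex $\bar c_1(\lambda)$. In the quark channel the finite term $2a_sC_F\int dy\,y\,\sigma_0(yp)$ remains.

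### 4.2 Soft and rapidity divergences

We now compute the contribution per unit $\ln\xi$ of a gluon with $\xi\ll1$. For virtual terms this is $\partial_\lambda$ at $\Lambda=\xi$. Error estimates are up to logarithms. Define $\int_l=(g^2/\pi)\int d^d\mathbf l/(2\pi)^d$ and

$$
{\cal J}=\sum_jT_j\,e^{-i\mathbf l\cdot\mathbf x_j}\,\mathbf j_j,\qquad \mathbf j_j=\frac{\mathbf l-\xi\mathbf k_j/z_j}{\xi\omega_j},\qquad \xi\omega_j=\Big(\mathbf l-\frac{\xi\mathbf k_j}{z_j}\Big)^2+\frac{\xi^2m_j^2}{z_j^2}. \tag{4.4}
$$

The sum runs over the fast partons on which ${\cal J}$ acts.

In units of $2g$, eqs. (2.4)–(2.7) give $\Psi_{gg}={\cal J}$, $\Phi_{Q\bar Qg\leftarrow Q\bar Q}=-{\cal J}$ and $\Phi_{\rm abs}={\cal J}^\dagger$. With $\omega=\mathbf l^2/\xi$, they also give

$$
\Psi_{Q\bar Qg}=-\frac{\omega{\cal J}c_0+s\,c_0{\cal J}}{s+\omega},\quad \Phi_{Q\bar Qg\leftarrow g}=-\frac{s{\cal J}c_0+\omega c_0{\cal J}}{s+\omega},\quad \Phi_{Q\bar Q\leftarrow gg}=\frac{s{\cal J}^\dagger c_0-\omega c_0{\cal J}^\dagger}{s-\omega+i0}. \tag{4.5}
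$$

The two directions of the exchanged gluon in $X$ give

$$
\partial_\lambda X=-T_1\cdot T_2\int_l\Big\{\frac1{2\xi\omega_1}-\frac{k_1\cdot k_2}{z\bar z}\,\frac1{\omega_1(\omega_2-\omega_1+i0)}+(1\leftrightarrow2)\Big\}.
$$

We have omitted the phases $e^{\mp i\mathbf l\cdot\mathbf x_{12}}$, which matter only at $|\mathbf l|\gg\xi$, where the first term dominates. The principal value of the bracket is $\mathbf j_1\cdot\mathbf j_2$, and the pole gives the Coulomb phase. Adding $Z_2$, which drops out of the commutator with $S$,

$$
\partial_\lambda(X+Z_2)=-\frac12\int_l{\cal J}^\dagger{\cal J}+i\vartheta\,T_1\cdot T_2,\qquad \vartheta=-\alpha_s\frac{s-2m^2}{s\beta}. \tag{4.6}
$$

For the vertex, we use the following integrals, where $\mathbf j_g$ is the current of the parent gluon:

$$
\int_l\mathbf j_1^2=4a_s(I_m+2\lambda_z-1),\qquad \int_l\mathbf j_1\cdot\mathbf j_g=4a_s(I_m+2\lambda_z-L_\rho),\qquad \int_l\mathbf j_g^2=0,
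$$

$$
\int_l(\mathbf j_1-\mathbf j_2)^2=-4a_s\big[2+(s-2m^2)\,{\rm Re}\,\phi_0\big].
$$

Comparing with the derivative of (3.14) shows that

$$
\partial_\lambda c_1=-\frac12\int_l\big({\cal J}^\dagger{\cal J}c_0-2{\cal J}^\dagger c_0{\cal J}+c_0{\cal J}^\dagger{\cal J}\big)+i\vartheta\,T_1\cdot T_2\,c_0, \tag{4.7}
$$

with the phases in (4.4) set to one. By color conservation this integral is dominated by $|\mathbf l|\lesssim\xi m$.

Now split the $\mathbf l$ integrals at $|\mathbf l|=\sqrt\xi\,m$. Color conservation also implies that ${\cal J}c_0$ and $c_0{\cal J}$ differ by a relative amount ${\cal O}(|\mathbf l|/m+\xi m/|\mathbf l|)$. In (4.5) we may therefore set $\omega=0$ below the split and $\omega=\infty$ above it, with an error ${\cal O}(\sqrt\xi)$.

*Below the split*, the gluon resolves neither the pair nor the target, and its Wilson line can be set to one. Insert (4.5)–(4.7) into (2.13). The terms with a current between $c_0$ and $S$ cancel in pairs, leaving

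$$
\partial_\lambda M_1=\int_l\Big({\cal J}^\dagger M_0{\cal J}-\frac12{\cal J}^\dagger{\cal J}M_0-\frac12M_0{\cal J}^\dagger{\cal J}\Big)+i\vartheta\,T_1\cdot T_2M_0. \tag{4.8}
$$

Eq. (2.10) gives $M_R^g=2g(M_0{\cal J}-{\cal J}M_0)$. Its square cancels $2{\rm Re}\langle M_0,\partial_\lambda M_1\rangle$. The Coulomb phase drops out because $T_1\cdot T_2$ is Hermitian and $F$ does not depend on color. There is thus no soft divergence.

*Above the split*, $\mathbf j_j=\mathbf l/\mathbf l^2$ for every parton and $c_1$ does not contribute. On one gluon ${\cal J}^\dagger{\cal J}$ commutes with $S$. Eqs. (2.13) and (2.10) become

$$
\partial_\lambda M_1=\Big[c_0,\int_l\Big({\cal J}^\dagger S{\cal J}-\frac12\{{\cal J}^\dagger{\cal J},S\}\Big)\Big]|g\rangle,\qquad M_R^g=2g\,\big[c_0,[S,{\cal J}]\big]|g\rangle. \tag{4.9}
$$

These expressions can be extended to $\mathbf l=0$, since the added region cancels as in (4.8).

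Let $J_L^a(\mathbf x)$ and $J_R^a(\mathbf x)$ be the derivations $U\to t^aU$ and $U\to Ut^a$ at the point $\mathbf x$. For a gluon at position $\mathbf w$, ${\cal J}S$ acts as $J_L$ and $S{\cal J}$ as $U_A(\mathbf w)J_R$, each weighted by $i(\mathbf w-\mathbf x)/[2\pi(\mathbf w-\mathbf x)^2]$. The contribution of (4.9) to the cross section is therefore ${\cal H}\sigma_0$, where

$$
{\cal H}=\frac{\alpha_s}{2\pi^2}\int_{\mathbf x,\mathbf y,\mathbf w}\frac{(\mathbf x-\mathbf w)\cdot(\mathbf y-\mathbf w)}{(\mathbf x-\mathbf w)^2(\mathbf y-\mathbf w)^2}\Big[2U_A^{ab}(\mathbf w)J_L^a(\mathbf x)J_R^b(\mathbf y)-J_L^a(\mathbf x)J_L^a(\mathbf y)-J_R^a(\mathbf x)J_R^a(\mathbf y)\Big]. \tag{4.10}
$$

This is the JIMWLK operator [15,17]. The virtual term is ${\cal H}$ acting on one amplitude, and the real term has one derivative on each.

The total contribution per unit $\ln\xi$ is thus ${\cal H}\sigma_0+{\cal O}(\sqrt\xi)$. Evolving the target from the cutoff up to a factorization scale $k_f^+=\xi_f\,p^+$ absorbs $\ln(\xi_f/\Lambda)\,{\cal H}\sigma_0$.

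### 4.3 Finite result

Let $M_{q\bar q}$ be the quark loop term of (2.13), summed over light and heavy flavors. Write the $gg$, $X$ and $\Phi_{\rm abs}$ terms of (2.13) together as $\int_\Lambda^1M_V(\xi)\,d\xi/\xi$. Here $\xi$ is the fraction of the softer, the exchanged or the absorbed gluon, respectively.

The vertex $\bar c_1$ is a polynomial in $\lambda$, so $\bar c_1(\lambda)=\bar c_1(0)+\int_\Lambda^1\bar c_1'(\ln\frac1\xi)\,d\xi/\xi$. After the subtractions of Sections 4.1 and 4.2, we can set $\epsilon=0$ and $\Lambda=0$:

$$
\boxed{\begin{aligned}
\sigma_1^g={}&2{\rm Re}\big\langle M_0,\ [\bar c_1(0),S]|g\rangle+M_{q\bar q}\big\rangle\\
&+\int_0^1\frac{d\xi}\xi\Big\{2{\rm Re}\big\langle M_0,\ [\bar c_1'(\ln\tfrac1\xi),S]|g\rangle+M_V(\xi)\big\rangle+\xi\,{\cal R}_g(\xi)-\theta(\xi_f-\xi)\,{\cal H}\sigma_0\Big\}
\end{aligned}} \tag{4.11}
$$

$$
\boxed{\ \sigma_1^q=\int_0^1d\xi\,\Big\{{\cal R}_q(\xi)+\frac{\alpha_sC_F}{2\pi}(1-\xi)\,\sigma_0\big((1-\xi)p\big)\Big\}\ } \tag{4.12}
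$$

By Section 4.2, the bracket in (4.11) vanishes as $\xi\to0$. The quark channel has no rapidity divergence, since the amplitude for a soft outgoing fermion vanishes as the square root of its fraction.

## 5 Hadron-level cross section

For a single hadron, $F$ does not depend on $k_2$. Integrating over the antiquark adds no divergence:

- As its fraction $z_2\to0$, every amplitude is ${\cal O}(\sqrt{z_2})$ up to logarithms. This compensates the measure $dz_2/z_2$.
- At large $\mathbf k_2\simeq-\mathbf l$, the $1/|\mathbf l|$ terms before and after the target cancel as in Section 2.4. The squared amplitude falls as $|\mathbf l|^{-4}$.

With fixed flavor number, final-state collinear logarithms are regulated by $m$ and are already included in (4.11). The fragmentation function $D_{h/Q}$ is then the scale-independent non-perturbative one.

Let $P_p$ be the proton momentum, $p=x_BP_p$ and $x_F=p_h^+/P_p^+$. The cross section through ${\cal O}(\alpha_s^2)$ is

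$$
\frac{d\sigma^{p+A\to h+X}}{dx_F\,d^2\mathbf p_h}=\int_{x_F}^1dx_B\Big\{g(x_B,\mu_F^2)\,\big\langle\sigma_0+\sigma_1^g\big\rangle_{k_f^+}+\sum_{q,\bar q}q(x_B,\mu_F^2)\,\big\langle\sigma_1^q\big\rangle_{k_f^+}\Big\}. \tag{5.1}
$$

The brackets denote the target average, and the weight, to be integrated over smooth bins, is

$$
F=\int_0^1d\zeta\,D_{h/Q}(\zeta)\,\delta\Big(x_F-\frac{\zeta k_1^+}{P_p^+}\Big)\,\delta^{(2)}(\mathbf p_h-\zeta\mathbf k_1).
$$

The $\sigma_0$ term is the result of [2]. Inserting a second fragmentation function in $F$ gives heavy hadron pair correlations at the same order.

The dependence of (5.1) on $\mu$, $\mu_F$ and $k_f^+$ cancels through ${\cal O}(\alpha_s^2)$, by (4.1), (4.3) and (4.11). The integrals that remain involve the Wilson lines and require a model of the target, and we have not evaluated them numerically. Eq. (5.1) is a fixed-order impact factor, so Sudakov and threshold logarithms are included at this order but not resummed. Next-to-leading logarithmic accuracy in energy also requires NLO evolution of the target.

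## A Conventions

Gluon polarizations satisfy $n\cdot\eta=l\cdot\eta=0$, so $\eta=\eta_\perp+n\,(\mathbf l\cdot\boldsymbol\eta)/\xi$. Products of bold vectors are Euclidean. The adjoint Wilson line is $U_A^{ab}=2\,{\rm tr}(t^aUt^bU^\dagger)$.

Spinors are written in terms of good components $\chi$, normalized by $\bar\chi_h\not n\chi_{h'}=2\delta_{hh'}$:

$$
u(k)=\sqrt z\,\Big[1+\frac{(\not k_\perp+m)\not n}{2z}\Big]\chi .
$$

The spinor $v$ follows from $m\to-m$.

Let $\sigma^0,\sigma^1,\dots,\sigma^d$ be anticommuting Hermitian matrices of unit square, with ${\rm tr}\,1=2$. For $d=2$ they are the Pauli matrices. Define $\hat a=a^i\sigma^i$ for a transverse vector, and $\hat m=m\sigma^0$. Between $\bar\chi\not n/2$ and $\chi$, the transverse Dirac algebra is represented by $\not a\not b\to-\hat a\hat b$ and $m\not a\to-\hat m\hat a$.

Set $\mathsf V=(\hat k+\hat m)/z$ for a quark and $\mathsf V=(\hat k-\hat m)/z$ for an antiquark. For vectors of the form $A=A_\perp+A_nn$, and for $\psi=u$ or $v$,

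$$
\bar u(k')\not A\,\psi(k)=-\sqrt{zz'}\,\big(\mathsf V'\hat A+\hat A\mathsf V-2A_n\big),\qquad \bar u(k')\not n\not A\not B\,\psi(k)=-2\sqrt{zz'}\,\hat A\hat B. \tag{A.1}
$$

Helicity sums are traces of these matrices.
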